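\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{MainThm}[theorem]{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Levi}{\mathbf{L}_{\mathbf{I}|\mathbf{J}}}
\newcommand{\ula}{\underline{\lambda}}
\newcommand{\umu}{\underline{\mu}}
\newcommand{\Mat}{\mathsf{Mat}}
\newcommand{\Std}{\mathsf{Std}}
\newcommand{\row}{\mathsf{row}}
\newcommand{\col}{\mathsf{col}}
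\newcommand{\word}{\mathsf{word}}
\newcommand{\tab}{\mathsf{tab}}
\newcommand{\bracket}{\mathsf{bracket}}
\newcommand{\fRSK}{\mathsf{filterRSK}_{\mathbf{I}|\mathbf{J}}}
\newcommand{\lb}{\textup{\texttt{(}}}
\newcommand{\rb}{\textup{\texttt{)}}}

\begin{document}
\pagestyle{plain}
\title{Characters of bicrystalline varieties, by cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The coordinate ring of a bicrystalline variety is a representation of a Levi group. The generalized Cauchy identity of [Price--Stelzer--Yong '24] counts its irreducible summands. How much crystal theory does this identity need? We show that the definition of the operators is enough. The proof applies a classical sign-reversing involution twice, to rows and then to columns; a comparison of two matrix entries connects the two steps. We also give a short proof that unions of matrix Schubert varieties are bicrystalline, without Frobenius splitting.
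\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Overview}
Suppose a Levi subgroup of $GL_m\times GL_n$ preserves a variety $\X$ of $m\times n$ matrices. The character of $\C[\X]$ is then both a sum over standard monomials and a sum of products of Schur polynomials. When $\X$ is the whole matrix space, the equality of these sums is the \emph{Cauchy identity}. Price--Stelzer--Yong \cite{PSY} determined the second sum whenever the standard monomials are closed under the \emph{bicrystal operators} of Danilov--Koshevoi \cite{DK} and van Leeuwen \cite{vL:double}.

Their proof identifies each component of a graph on the standard monomials with a product of tableau crystals, through a chain of local isomorphisms. It imports five facts: tableau crystals are connected; crystal operators respect Knuth equivalence; a Knuth class meets a crystal component at most once; row operators fix the Knuth class of the column word; and row operators commute with column operators. One can abbreviate the argument by quoting the theory of normal crystals \cite{BS}, but this moves the work into the quotation. The sequel \cite{PSY2} extends the rule to ideals and restates it through the RSK correspondence.

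The proof given here uses none of the five facts, nor the bijectivity of RSK. We multiply the character by a product of Vandermonde determinants in the row variables and cancel the unwanted terms in pairs. One inequality shows that the surviving matrices are closed under the column operators. The same cancellation in the column variables then finishes the proof.

Cancellation of this kind is well established. Littelmann used it for the character formula of his path model \cite{Littelmann}, and it underlies the proofs of the Littlewood--Richardson rule by Gasharov \cite{Gasharov}, Remmel--Shimozono \cite{RS}, and Stembridge \cite{Stembridge}. The closest precedent is the work of van Leeuwen \cite{vL:alt, vL:double}, who cancels alternating sums over integer matrices in both directions and relates this to the bicrystal operators. Our contribution is to show that this method proves the theorem of \cite{PSY} in full, and to isolate the small part of the commutation theorem that it needs (Lemma~\ref{lemma:compatible}).

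\subsection{Bicrystal operators and filtered RSK}
We follow the conventions of \cite{PSY}. Fix
\[\bI=\{0=i_0<\dots<i_r=m\}\quad\text{and}\quad \bJ=\{0=j_0<\dots<j_s=n\}.\]
The \emph{blocks} of $\bI$ are the intervals $[i_{k-1}+1,i_k]$, and ``$i\notin\bI$'' means $i\in[m]\setminus\bI$; likewise for $\bJ$. For $M\in\Mat_{m,n}(\Z_{\geq0})$, let $\alpha(M)$ and $\beta(M)$ be the vectors of row sums and column sums. The \emph{row word} and \emph{column word} of $M$ are
\[\row(M)=1^{M_{11}}2^{M_{21}}\cdots m^{M_{m1}}\ \cdots\ 1^{M_{1n}}2^{M_{2n}}\cdots m^{M_{mn}},\qquad \col(M)=\row(M^t).\]

Given a word $w$, form $\bracket_i(w)$ by writing $\rb$ for each $i$ and $\lb$ for each $i+1$, ignoring other letters. Repeatedly delete adjacent pairs $\lb\rb$. The deleted brackets are \emph{matched}, and the rest are \emph{unmatched}.

\begin{definition}\label{def:operators}
The operator $f_i^{\row}$ selects the rightmost unmatched $\rb$ of $\bracket_i(\row(M))$, and moves one unit from the entry of $M$ that produced it to the entry directly below. The operator $e_i^{\row}$ selects the leftmost unmatched $\lb$ and moves one unit directly up. If there is nothing to select, the output is $\varnothing$. Transposing defines $f_j^{\col}$ and $e_j^{\col}$.

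A set $\cS$ of matrices is \emph{row-closed} if $e_i^{\row}$ and $f_i^{\row}$ map it into $\cS\cup\{\varnothing\}$ for all $i\notin\bI$. It is \emph{column-closed} if $e_j^{\col}$ and $f_j^{\col}$ do so for all $j\notin\bJ$.
\end{definition}

\begin{example}\label{exa:running}
For $M=\left[\begin{smallmatrix}2&1&0\\1&0&1\end{smallmatrix}\right]$ we have $\row(M)=11212$, with brackets $\rb\rb\lb\rb\lb$. Only the third and fourth are matched. Hence
$f_1^{\row}(M)=\left[\begin{smallmatrix}1&1&0\\2&0&1\end{smallmatrix}\right]$ and
$e_1^{\row}(M)=\left[\begin{smallmatrix}2&1&1\\1&0&0\end{smallmatrix}\right]$.
\end{example}

For a semistandard tableau $T$, let $\word(T)$ list its columns from left to right, each read upward. The \emph{Knuth moves} on three consecutive letters are
\[yzx\leftrightarrow yxz\quad(x<y\leq z),\qquad zxy\leftrightarrow xzy\quad(x\leq y<z).\]
They connect any word $w$ to $\word(T)$ for exactly one tableau $T=\tab(w)$ \cite[Section~2.1]{Fulton}. We need this fact only for the next definition to make sense.

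\begin{definition}[{\cite[Main Definition~1.5]{PSY}}]
Let $u^{(k)}$ be the subword of $\row(M)$ on the $k$th block of $\bI$, and $v^{(k)}$ the subword of $\col(M)$ on the $k$th block of $\bJ$. Then
\[\fRSK(M)=\bigl(\tab(u^{(1)}),\dots,\tab(u^{(r)})\ \big|\ \tab(v^{(1)}),\dots,\tab(v^{(s)})\bigr).\]
\end{definition}

\subsection{The main result}
A \emph{partition-tuple} for $\bI$ is a vector $\ula\in\Z_{\geq0}^m$ with $\lambda_i\geq\lambda_{i+1}$ for $i\notin\bI$. Its restriction to each block is a partition. Let $s_{\ula}(\bx)$ be the product of the Schur polynomials of these partitions, each in the variables $x_i$ of its block. The \emph{highest-weight tableau-tuple} $T_{\ula}$ has one tableau for each block, whose rows are $i^{\lambda_i}$ as $i$ runs through the block. Define $\umu$, $s_{\umu}(\by)$ and $T_{\umu}$ from $\bJ$ in the same way.

Let $\Levi\leq GL_m\times GL_n$ be the group of pairs of block diagonal matrices with these blocks. It acts by row and column operations on the space $\Mat_{m,n}$ of complex matrices, and so on $S=\C[z_{ij}]$, where $z_{ij}$ has torus weight $x_iy_j$. For an ideal $I\subseteq S$ and a term order $<$, let $\Std_<(I)$ be the set of exponent matrices of the \emph{standard monomials}, those outside the initial ideal of $I$. For a possibly reducible variety $\X$, write $\Std_<(\X)=\Std_<(I(\X))$. The standard monomials are a basis of $S/I$ \cite[Section~5.3]{CLO}. So if $\X$ is $\Levi$-stable, its coordinate ring has character
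\begin{equation}\label{eqn:char}
\chi_{\C[\X]}=\sum_{M\in\Std_<(\X)}\bx^{\alpha(M)}\by^{\beta(M)}.
\end{equation}

\begin{definition}
An $\Levi$-stable variety $\X\subseteq\Mat_{m,n}$ is \emph{$\Levi$-bicrystalline} if $\Std_<(\X)$ is row-closed and column-closed for some term order $<$.
\end{definition}

\begin{MainThm}[{\cite[Main Theorem~1.11]{PSY}}]\label{thm:main}
Let $\X$ be $\Levi$-bicrystalline with respect to $<$. Then
\[\chi_{\C[\X]}=\sum_{\ula,\umu}c^{\X}_{\ula|\umu}\,s_{\ula}(\bx)s_{\umu}(\by),\]
where $c^{\X}_{\ula|\umu}$ is the number of $M\in\Std_<(\X)$ with $\fRSK(M)=(T_{\ula}|T_{\umu})$.
\end{MainThm}

\subsection{Application to determinantal varieties}
Let $w$ be an $m\times n$ partial permutation matrix, and let $r_w(p,q)$ count the $1$'s in its northwest $p\times q$ corner. The \emph{matrix Schubert variety} $\X_w$ of Fulton \cite{Fulton:duke} consists of the matrices whose northwest $p\times q$ corner has rank at most $r_w(p,q)$, for all $p$ and $q$.

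The \emph{diagram} $D(w)$ is the set of cells having no $1$ of $w$ weakly to the left in their row or weakly above in their column. An index $p<m$ is a \emph{row descent} if some cell of $D(w)$ in row $p$ is strictly to the right of all cells of $D(w)$ in row $p+1$. The \emph{column descents} of $w$ are the row descents of $w^t$. We also reprove the second main result of \cite{PSY}.

\begin{theorem}[{\cite[Main Theorem~1.14]{PSY}}]\label{thm:schubert}
Let $\X$ be a union of matrix Schubert varieties $\X_w$, where each $w$ has its row descents in $\bI$ and its column descents in $\bJ$. Then $\X$ is $\Levi$-stable and $\Levi$-bicrystalline.
\end{theorem}

As in \cite{PSY}, we start from Fulton's essential set and the Knutson--Miller Gr\"obner basis \cite{KM}. A single invariant replaces the eight cases checked in \cite{PSY}. A dimension count replaces the appeal to Knutson's work on Frobenius splitting \cite{Knutson}.

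\subsection{Organization}
Section~\ref{sec:brackets} restates the condition on $\fRSK(M)$ in terms of brackets. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. Its one outside ingredient is the bialternant formula for Schur polynomials. Section~\ref{sec:schubert} proves Theorem~\ref{thm:schubert}. Section~\ref{sec:final} shows that the bialternant formula also follows from our argument.

\section{Brackets and tableaux}\label{sec:brackets}

We use two elementary properties of bracket matching.
\begin{itemize}
\item[(B1)] Whether a $\lb$ is matched depends only on the brackets to its right. Every $\lb$ is matched if and only if no suffix has more $\lb$ than $\rb$.
\item[(B2)] The unmatched brackets of $\bracket_i(\row(M))$ read $\rb^p\lb^q$ for some $p,q\geq0$. The operators $f_i^{\row}$ (if $p>0$) and $e_i^{\row}$ (if $q>0$) change only the selected letter of $\row(M)$. They keep all matched pairs, and turn $\rb^p\lb^q$ into $\rb^{p-1}\lb^{q+1}$ and $\rb^{p+1}\lb^{q-1}$ respectively. In particular, they undo each other.
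\end{itemize}
For (B2), note that the selected $\rb$ is last in its run of equal brackets, and the selected $\lb$ is first in its run. Changing that letter therefore leaves the letters from its column of $M$ in weakly increasing order, and gives the row word of the new matrix. The matched pairs persist because none of them encloses an unmatched bracket.

\begin{definition}
$M$ is \emph{row-ballot} if $\bracket_i(\row(M))$ has no unmatched $\lb$ for any $i\notin\bI$. It is \emph{column-ballot} if $\bracket_j(\col(M))$ has no unmatched $\lb$ for any $j\notin\bJ$.
\end{definition}

If $M$ is row-ballot, then $\alpha(M)$ is a partition-tuple. The next lemma is a textbook fact applied to each block (cf.~\cite[Section~5.2]{Fulton}). We include its proof.

\begin{lemma}\label{lemma:ballot}
$\fRSK(M)=(T_{\ula}|T_{\umu})$ if and only if $M$ is row-ballot and column-ballot, with $\alpha(M)=\ula$ and $\beta(M)=\umu$.
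\end{lemma}
\begin{proof}
Call a word $w$ \emph{ballot} if no $\bracket_i(w)$, $i\geq1$, has an unmatched $\lb$. Work in one block, renumbering its letters $1,2,\dots$. Since $\tab(w)$ has the same letters as $w$, it suffices to show that $w$ is ballot exactly when each entry of $\tab(w)$ equals its row index.

A Knuth move alters $\bracket_i(w)$ only when $x=i$ and $z=i+1$. It then reads $\lb\lb\rb\leftrightarrow\lb\rb\lb$ or $\lb\rb\rb\leftrightarrow\rb\lb\rb$, and the two sides agree after deleting $\lb\rb$. So Knuth moves preserve being ballot, and we may assume $w=\word(T)$.

If each entry of $T$ equals its row index, then $w$ is a concatenation of words $h\cdots21$ and is ballot. Otherwise, take the last letter of $w$ that exceeds its row index. Say it is $i+1$, so that it lies in row $i$ or above. A later letter $i$ would lie in row $i$, hence weakly southeast of this $i+1$, contradicting semistandardness. So this $i+1$ is an unmatched $\lb$.
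\end{proof}

\section{Cancellation and the proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $\mathfrak{S}_{\bI}$ be the group generated by the transpositions $x_i\leftrightarrow x_{i+1}$ for $i\notin\bI$. For $\gamma\in\Z_{\geq0}^m$, put
\[a_\gamma=\sum_{\sigma\in\mathfrak{S}_{\bI}}\operatorname{sgn}(\sigma)\,\sigma(\bx^\gamma).\]
This is a product of determinants, one for each block. It changes sign when $\gamma_i$ and $\gamma_{i+1}$ are exchanged, for $i\notin\bI$. Let $\rho$ be the vector that equals $(\dots,2,1,0)$ on each block. Then $a_\rho\neq0$, and the \emph{bialternant formula} (\cite[Theorem~7.15.1]{ECII}, or Example~\ref{exa:bialternant}) in each block gives
\begin{equation}\label{eqn:bialternant}
s_{\ula}(\bx)=a_{\ula+\rho}/a_\rho.
\end{equation}

The first lemma is the classical cancellation, arranged as in \cite{Stembridge}.

\begin{lemma}\label{lemma:cancel}
If $\cS$ is finite and row-closed, then
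\[\sum_{M\in\cS}\bx^{\alpha(M)}=\sum_{\substack{M\in\cS\\ \textup{row-ballot}}}s_{\alpha(M)}(\bx).\]
\end{lemma}
\begin{proof}
By \eqref{eqn:bialternant}, it is enough to prove
\begin{equation}\label{eqn:cancel}
a_\rho\sum_{M\in\cS}\bx^{\alpha(M)}=\sum_{M\in\cS}a_{\alpha(M)+\rho}=\sum_{\substack{M\in\cS\\ \textup{row-ballot}}}a_{\alpha(M)+\rho}.
\end{equation}

\noindent\emph{(First equality)}: Fix $i\notin\bI$. By (B2), a power of $e_i^{\row}$ or $f_i^{\row}$ turns the unmatched brackets $\rb^p\lb^q$ into $\rb^q\lb^p$. This is an involution of $\cS$ that exchanges $\alpha_i$ and $\alpha_{i+1}$. So $F=\sum_{M\in\cS}\bx^{\alpha(M)}$ is $\mathfrak{S}_{\bI}$-invariant, and $a_\rho F=\sum_\sigma\operatorname{sgn}(\sigma)\,\sigma(\bx^\rho F)$ is the middle sum.

\smallskip
\noindent\emph{(Second equality)}: Suppose $M\in\cS$ is not row-ballot. Mark the rightmost letter of $\row(M)$ that is an unmatched $\lb$ for some $i\notin\bI$. This letter is $i+1$, so it determines $i$. The unmatched brackets of $\bracket_i(\row(M))$ read $\rb^p\lb^{q+1}$ with $p,q\geq 0$, and the marked one is last. Define $M'\in\cS$ by applying the power of $e_i^{\row}$ or $f_i^{\row}$ that makes the change
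\[\rb^p\lb^{q+1}\ \longmapsto\ \rb^q\lb^{p+1}.\]
Only letters to the left of the mark change. By (B1), the same letter is marked in $M'$, so $M\mapsto M'$ is an involution on the members of $\cS$ that are not row-ballot. The difference between coordinates $i$ and $i+1$ of $\alpha+\rho$ goes from $p-q$ to $q-p$, while their sum and all other coordinates stay fixed. Hence $a_{\alpha(M')+\rho}=-a_{\alpha(M)+\rho}$. The total contribution of these matrices equals its own negative, and so is zero.
\end{proof}

\begin{example}
In Example~\ref{exa:running}, take $\bI=\{0,2\}$. The last letter of $11212$ is marked, and $(p,q)=(2,0)$. So $M'=\left[\begin{smallmatrix}0&1&0\\3&0&1\end{smallmatrix}\right]$, with row word $22212$. The terms $a_{(4,2)}$ and $a_{(2,4)}$ cancel.
\end{example}

The second lemma is all that we need about the interaction of rows with columns. It is a consequence of the commutation theorem of \cite{DK, vL:double}, but it has a quick direct proof.

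\begin{lemma}\label{lemma:compatible}
If $M$ is row-ballot, then each of $e_j^{\col}(M)$ and $f_j^{\col}(M)$ is row-ballot or $\varnothing$.
\end{lemma}
\begin{proof}
We have $\bracket_i(\row(M))=\rb^{M_{i1}}\lb^{M_{i+1,1}}\cdots\rb^{M_{in}}\lb^{M_{i+1,n}}$. By (B1), $M$ is row-ballot if and only if
\begin{equation}\label{eqn:d}
d_{ik}(M):=\sum_{t\geq k}M_{i+1,t}-\sum_{t>k}M_{it}\leq0\qquad\text{for all $i\notin\bI$ and $k\in[n]$.}
\end{equation}
Fix $i\notin\bI$, and observe that
\begin{equation}\label{eqn:diff}
d_{ij}(M)-d_{i,j+1}(M)=M_{i+1,j}-M_{i,j+1}.
\end{equation}
The two entries on the right produce adjacent strings $\lb^{M_{i,j+1}}\rb^{M_{i+1,j}}$ in $\bracket_j(\col(M))$. If either string contains an unmatched bracket, it is strictly longer than the other.

The operator moves one unit between columns $j$ and $j+1$. Just two such moves increase any of $d_{i1},\dots,d_{in}$, and each increases only one of them, by $1$.

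\smallskip
\noindent\textsf{Case f:} (from $(i+1,j)$ to $(i+1,j+1)$, increasing $d_{i,j+1}$) The selected bracket is unmatched, so $M_{i+1,j}>M_{i,j+1}$. By \eqref{eqn:diff}, $d_{i,j+1}(M)<d_{ij}(M)\leq0$.

\smallskip
\noindent\textsf{Case e:} (from $(i,j+1)$ to $(i,j)$, increasing $d_{ij}$) Now $M_{i,j+1}>M_{i+1,j}$, so $d_{ij}(M)<d_{i,j+1}(M)\leq0$.

\smallskip
In both cases the integer that increases was negative, so \eqref{eqn:d} still holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\cS=\Std_<(\X)$. Row operators preserve column sums, so the members of $\cS$ with given column sums form a finite row-closed set. Column operators preserve row sums, so by Lemma~\ref{lemma:compatible} the row-ballot members of $\cS$ with given row sums form a finite column-closed set. Apply Lemma~\ref{lemma:cancel} to the sets of the first kind, and its transpose to those of the second:
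\begin{equation}\label{eqn:twice}
\sum_{M\in\cS}\bx^{\alpha(M)}\by^{\beta(M)}
=\sum_{\substack{M\in\cS\\ \text{row-ballot}}}s_{\alpha(M)}(\bx)\,\by^{\beta(M)}
=\sum_{\substack{M\in\cS\\ \text{row-ballot}\\ \text{column-ballot}}}s_{\alpha(M)}(\bx)\,s_{\beta(M)}(\by).
\end{equation}
The left side is $\chi_{\C[\X]}$ by \eqref{eqn:char}. By Lemma~\ref{lemma:ballot}, the term $s_{\ula}(\bx)s_{\umu}(\by)$ occurs exactly $c^{\X}_{\ula|\umu}$ times on the right.
\end{proof}

\section{Application: Matrix Schubert varieties}\label{sec:schubert}

\subsection{Standard monomials}
Fix an \emph{antidiagonal} term order $\prec$, meaning that the lead term of each minor of $Z=[z_{ij}]$ is its antidiagonal term. The \emph{essential set} $E(w)$ consists of the $(p,q)\in D(w)$ with $(p+1,q),(p,q+1)\notin D(w)$. We quote two results; see also \cite[Chapters~15 and~16]{MS}.

\begin{theorem}[{\cite[Lemma~3.10]{Fulton:duke}}]\label{thm:Fulton}
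The rank conditions indexed by $(p,q)\in E(w)$ suffice to define $\X_w$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~B]{KM}}]\label{thm:KM}
The minors of size $r_w(p,q)+1$ in the northwest $p\times q$ corner of $Z$, for all $p$ and $q$, are a Gr\"obner basis of $I(\X_w)$ under $\prec$.
\end{theorem}

An \emph{antidiagonal} of $M\in\Mat_{m,n}(\Z_{\geq0})$ is a sequence of cells with nonzero entries, each strictly north and strictly east of the one before. Let $\ell_M(p,q)$ be the greatest length of an antidiagonal inside $[p]\times[q]$; this is $0$ if $pq=0$. Theorem~\ref{thm:KM} says that
\begin{equation}\label{eqn:std}
M\in\Std_\prec(\X_w)\iff \ell_M(p,q)\leq r_w(p,q)\text{ for all $p,q$.}
\end{equation}

The next lemma and its path-crossing proof are known in string comparison, as the \emph{unit-Monge} property; see Tiskin \cite{Tiskin}.

\begin{lemma}\label{lemma:rank}
For each $M$ there is a partial permutation matrix $u(M)$ with $r_{u(M)}=\ell_M$.
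\end{lemma}
\begin{proof}
Label the corners of the cells by $(a,b)$, with $0\leq a\leq m$ and $0\leq b\leq n$ in matrix coordinates. Direct the grid edges north and east, and add a diagonal edge $(a,b-1)\to(a-1,b)$ whenever $M_{ab}>0$. In this planar graph, $\ell_M(p,q)$ is the greatest number of diagonal edges on a path from $(p,0)$ to $(0,q)$. For $p,q\geq1$, optimal paths for $\ell_M(p,q-1)$ and $\ell_M(p-1,q)$ must share a vertex. Exchanging their tails shows that
\[u_{pq}:=\ell_M(p,q)+\ell_M(p-1,q-1)-\ell_M(p,q-1)-\ell_M(p-1,q)\geq0.\]
The northwest $p\times q$ corner of $u(M):=[u_{pq}]$ sums to $\ell_M(p,q)$. Thus row $p$ sums to $\ell_M(p,n)-\ell_M(p-1,n)\leq1$, and similarly each column sums to at most $1$.
\end{proof}

This gives an elementary proof of the following consequence of \cite[Section~7.2]{Knutson}.

\begin{proposition}\label{prop:union}
If $\X$ is a union of matrix Schubert varieties, then
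\[\Std_\prec(\X)=\{M:u(M)\in\X\}.\]
\end{proposition}
\begin{proof}
Induct on the number of varieties in the union. For a single one, combine \eqref{eqn:std} with Lemma~\ref{lemma:rank}. Now let $\X=\X'\cup\X''$, where the claim holds for the smaller unions $\X'$ and $\X''$, and let $I'$ and $I''$ be their (homogeneous) ideals.

Suppose $M$ is standard for both $I'$ and $I''$. Then $u(M)\in\X'\cap\X''$. The rank conditions give $\X_{u(M)}\subseteq\X'\cap\X''$, so $I'+I''\subseteq I(\X_{u(M)})$. By \eqref{eqn:std}, $M$ is standard for $I(\X_{u(M)})$, and hence for $I'+I''$. Counting in any fixed degree, we obtain
\begin{align*}
\#\Std_\prec(I'\cap I'')&=\#\Std_\prec(I')+\#\Std_\prec(I'')-\#\Std_\prec(I'+I'')\\
&\leq\#\bigl(\Std_\prec(I')\cup\Std_\prec(I'')\bigr).
\end{align*}
Since $\Std_\prec(\X)=\Std_\prec(I'\cap I'')$ contains $\Std_\prec(I')\cup\Std_\prec(I'')$, the two sets are equal.
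\end{proof}

\subsection{An invariant and the proof of Theorem~\ref{thm:schubert}}
Compare the next lemma with van Leeuwen's result that the operators preserve Greene's poset invariant \cite{vL:double}. Matched pairs play a similar role in Cases e4 and f4 of \cite[Section~6.2]{PSY}.

\begin{lemma}\label{lemma:invariant}
When their output is not $\varnothing$, the operators $e_i^{\row},f_i^{\row}$ with $i\neq p$ and $e_j^{\col},f_j^{\col}$ with $j\neq q$ preserve $\ell_M(p,q)$.
\end{lemma}
\begin{proof}
By transposition and (B2), it suffices to show that these row operators do not decrease $\ell_M(p,q)$. This number is the greatest length of a strictly decreasing subsequence, with letters at most $p$, among the first $\beta_1(M)+\dots+\beta_q(M)$ letters of $\row(M)$. The operator preserves $\beta(M)$ and changes one letter from $i$ to $i+1$ or back.

Take a longest such subsequence. If it uses at most one of $i$ and $i+1$, it remains strictly decreasing, and its letters remain at most $p$ because $i\neq p$. If it uses both, they are consecutive terms. The stretch of brackets from this $\lb$ to this $\rb$, inclusive, contains an adjacent pair $\lb\rb$. Use those two letters instead. They are matched, so the operator leaves the new subsequence unchanged.
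\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:schubert}]
Let $w$ index a member of the union, and let $(p,q)\in E(w)$ with $p<m$. Since $(p,q)\in D(w)$ and $(p+1,q)\notin D(w)$, row $p+1$ of $w$ has a $1$ weakly left of column $q$. So $p$ is a row descent. Arguing likewise for columns, we get $E(w)\subseteq\bI\times\bJ$.

For $(p,q)\in\bI\times\bJ$, the group $\Levi$ multiplies the northwest $p\times q$ corner of a matrix by invertible matrices. Hence $\X$ is $\Levi$-stable, by Theorem~\ref{thm:Fulton}. By the same theorem and Proposition~\ref{prop:union}, $M\in\Std_\prec(\X)$ if and only if $\ell_M\leq r_w$ on $E(w)$ for one of the given $w$. By Lemma~\ref{lemma:invariant}, the operators with $i\notin\bI$ and $j\notin\bJ$ preserve this condition.
\end{proof}

\section{Final remarks}\label{sec:final}

In the two examples below, $\bI=\{0,m\}$ and $\bJ=\{0,n\}$.

\begin{example}[The Cauchy identity]\label{exa:Cauchy}
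We find the matrices that are both row-ballot and column-ballot, recovering the description in \cite[Section~7]{PSY}. Extend such an $M$ by zeros to the south and east. Then $d_{ij}:=d_{ij}(M)$ and $d'_{ij}:=d_{ji}(M^t)$ are nonpositive for all $i,j\geq1$, and vanish when $i+j$ is large. Adding \eqref{eqn:diff} to its transpose gives
\[d_{ij}+d'_{ij}=d_{i,j+1}+d'_{i+1,j}.\]
By downward induction on $i+j$, all these numbers vanish. So $M_{i+1,j}=M_{i,j+1}$ by \eqref{eqn:diff}. Thus $M_{ij}=\mu_{i+j-1}-\mu_{i+j}$, where the partition $\mu$ lists both the row sums and the column sums. Conversely, this formula gives a row-ballot and column-ballot matrix for each $\mu$ with at most $\min(m,n)$ parts. For $\cS=\Mat_{m,n}(\Z_{\geq0})$, equation \eqref{eqn:twice} becomes
\[\prod_{i,j}\frac{1}{1-x_iy_j}=\sum_\mu s_\mu(\bx)s_\mu(\by).\]
\end{example}

\begin{example}[The bialternant formula]\label{exa:bialternant}
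As in \cite{Stembridge}, the cancellation also proves \eqref{eqn:bialternant} from the tableau definition of $s_\mu$. Note that \eqref{eqn:bialternant} was not used for \eqref{eqn:cancel}, for Lemma~\ref{lemma:compatible}, or for the classification in Example~\ref{exa:Cauchy}.

Let $m=n$. Given $M$ with column sums $\mu$, fill row $j$ of the shape $\mu$ with $M_{kj}$ copies of $m+1-k$ for each $k$, in weakly increasing order. The transpose of \eqref{eqn:d} says that, for all $t$, row $j+1$ has at most as many entries $\leq t$ as row $j$ has entries $<t$. This is the condition that columns strictly increase. So the set $\cS$ of column-ballot matrices with column sums $\mu$ satisfies $\sum_{M\in\cS}\bx^{\alpha(M)}=s_\mu(x_m,\dots,x_1)$. This set is row-closed by the transpose of Lemma~\ref{lemma:compatible}. By Example~\ref{exa:Cauchy} it has just one row-ballot member, whose row sums are $\mu$. Now \eqref{eqn:cancel} gives $s_\mu(x_m,\dots,x_1)=a_{\mu+\rho}/a_\rho$. The right side is symmetric, so the order of the variables is immaterial.
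\end{example}

\begin{remark}
Equation \eqref{eqn:twice} holds for every set $\cS$ that is row-closed and column-closed. It therefore applies equally to the bicrystalline ideals of \cite{PSY2}, which need not be radical. It is an identity of characters, and so determines the representation. It does not construct the isomorphism of crystal graphs through which \cite[Section~5]{PSY} reaches Theorem~\ref{thm:main}.
\end{remark}

\end{document}
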